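# Spin as a complete probe of compactification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum scattering of Dirac particles in a curved space that passes from three dimensions to effectively two. Both radii of the transverse torus may vary. For a transition of finite length without a bottleneck, we prove the following alternative. If the inverse radii obey a linear relation, the classical spin turn is exact and is insensitive to the profile of the transition. In every other case, the transition polarizes unpolarized beams, and either this polarization or the spin turn of totally reflected particles determines the metric up to a translation. No overall scattering phase is needed. When the compactification radius tends to zero, we find the first quantum correction to the spin turn and explicit formulas for reconstructing the metric.

## I. INTRODUCTION

Spaces whose effective dimension changes from place to place are discussed both in gravity and in the physics of thin structures. Spin is a natural probe of such a change, since the rotation groups in two and three dimensions are so different. It is therefore of interest how much of the geometry the spin records.

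Fiziev and Shirkov [1] and Fiziev [2] modeled the dimensional reduction by metrics with variable compactification radii and considered scalar fields. The Hermitian Dirac Hamiltonian for the metric of Ref. [2] was derived in Ref. [3]. Silenko and Teryaev [4] performed its exact Foldy-Wouthuysen (FW) transformation and then passed to the classical limit. They integrated the spin motion in two cases with a fixed precession axis: a constant second radius, and zero momentum along the compactified direction. They also remarked that the precession carries information about the compactification.

In the present work, we treat the *quantum* problem with *two* variable radii. We find all transitions, in a wide class, for which the classical description of the spin is exact. They include the constant-radius case of Ref. [4]. Our main result is that for all the remaining transitions *a single spin observable determines the whole metric*.

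The closest uniqueness results known to us recover one radial function of a spherically symmetric metric from Dirac reflection amplitudes, including their phases, at one energy [5]. We borrow from these works and from Ref. [6] the continuation to complex angular momenta. Phaseless inverse problems in one dimension were studied in Refs. [7]. In neutron reflectometry, polarization is used to recover the phase with the help of a known reference layer [8]. Here two functions are unknown and there is no reference scatterer. The key observation is that, at the threshold of penetration into the compactified region, the Dirac equation becomes a canonical system whose spectral parameter is the size of the transverse momentum. The uniqueness theorem of de Branges [9] can then be used.

## II. HAMILTONIAN AND HELICITY STATES FOR THE METRIC WITH TWO VARIABLE RADII

We put $\hbar=c=1$ and consider the metric

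$$
ds^2=dt^2-\rho_1(z)^2d\Phi_1^2-\rho_2(z)^2d\Phi_2^2-\rho_3(z)^2dz^2 \tag{2.1}
$$

with smooth positive $\rho_i$ and $2\pi$-periodic $\Phi_{1,2}$. The choice $\rho_3^2=1+(d\rho_1/dz)^2+(d\rho_2/dz)^2$ of Ref. [2] is allowed but not required. We use the proper length $x=\int\rho_3\,dz$, $-\infty<x<\infty$, and primes denote derivatives with respect to $x$. Vectors are referred to the orthonormal frame $\mathbf e_1,\mathbf e_2,\mathbf e_3$.

The momenta $\mathcal P_1,\mathcal P_2$ conjugate to the angles are conserved. They are integers or half-integers, depending on the spin structure. We call the pair $\mathcal P=(\mathcal P_1,\mathcal P_2)$ a *mode* and write

$$
\mathbf q=u\,\mathbf e_1+v\,\mathbf e_2,\qquad u=\frac{\mathcal P_1}{\rho_1}=q\cos\theta,\qquad v=\frac{\mathcal P_2}{\rho_2}=q\sin\theta,\qquad R=q^2 . \tag{2.2}
$$

For wave functions normalized with the measure $dx$, the exact FW Hamiltonian of Ref. [4] takes the form

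$$
\mathcal H_{FW}=\beta\sqrt{m^2+D^2},\qquad D=\boldsymbol\Sigma\cdot\mathbf q-i\Sigma_3\frac{d}{dx},\qquad D^2=-\frac{d^2}{dx^2}+R+\boldsymbol\Sigma\cdot(\mathbf e_3\times\mathbf q') . \tag{2.3}
$$

A state of energy $E>m$ is a two-component solution of $D^2y=k^2y$, where $k=\sqrt{E^2-m^2}$. It is a sum of two helicity states, $Dy=\kappa y$ with $\kappa=\pm k$. The subscripts $\pm$ will refer to the sign of $\kappa$.

Let us quantize the spin along $\mathbf e_1$, so that $(\Sigma_1,\Sigma_2,\Sigma_3)=(\sigma_3,\sigma_1,\sigma_2)$. The equation for a helicity state is then real:

$$
Jy'=(\kappa-Q)y,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}u&v\\v&-u\end{pmatrix}. \tag{2.4}
$$

Where the radii are constant, it has the plane-wave solutions $e^{ipx}w(p)$ with momentum $\mathbf k=\mathbf q+p\,\mathbf e_3$. Here

$$
p^2=k^2-R,\qquad w(p)=\begin{pmatrix}\kappa+u\\ v+ip\end{pmatrix},\qquad w(p)w(-p)^T=(\kappa+u)(\kappa+Q+ipJ). \tag{2.5}
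$$

## III. TRANSMISSION AND REFLECTION AT VARIABLE DIMENSIONS

We call the metric a *junction* if the radii are constant for $x\le0$ (index $0$) and for $x\ge L$ (index $c$), the compactification radius $\delta=\rho_{1c}$ is smaller than $\rho_{10}$, and

$$
\rho_1(x)\ge\delta,\qquad \rho_{2c}-\rho_2(x)\le C\,[\rho_1(x)-\delta] \tag{3.1}
$$

for some constant $C>0$. Condition (3.1) is what we mean by the absence of a bottleneck. It holds, for example, if $\rho_1$ decreases and $|\rho_2'|\le C|\rho_1'|$. Monotonicity itself is not required.

Let $M$ be the transfer matrix of Eq. (2.4), $y(0)=My(L)$. It is entire in $\kappa,\mathcal P_1,\mathcal P_2$, and $\det M=1$. Consider the solution equal to $e^{ip_c(x-L)}w_c(p_c)$ for $x\ge L$. For $x\le0$ it is proportional to $e^{ip_0x}w_0(p_0)+re^{-ip_0x}w_0(-p_0)$, where

$$
r=-\frac{A(-p_0,p_c)}{A(p_0,p_c)},\qquad A(p_0,p_c)=w_0(-p_0)^TJM\,w_c(p_c). \tag{3.2}
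$$

Equation (2.5) and the relations $J^TQJ=-Q$ and $MJM^T=J$ give

$$
A(p_0,p_c)A(-p_0,-p_c)=2(\kappa+u_0)(\kappa+u_c)(W+p_0p_c), \tag{3.3}
$$

where

$$
W=\tfrac12\operatorname{tr}\left[M^T(\kappa-Q_0)M(\kappa+Q_c)\right] \tag{3.4}
$$

is an entire function. Conjugation by $J$ shows that $W$ is unchanged under $\mathcal P\to-\mathcal P$.

Let $q_0<q_c$. There are two regimes, each with its own spin observable.

For $q_0<k<q_c$, we take $p_c=i|p_c|$. The solution is real, so $|r_\pm|=1$ and the reflection is total. For both helicities, $w_0(-p_0)=\operatorname{diag}(1,e^{-2i\varphi_0})\,w_0(p_0)$ with $\varphi_0=\arg(v_0+ip_0)$. The spin therefore undergoes the rotation about $\mathbf e_1$ that takes the incident momentum to the reflected one, followed by a rotation about the reflected momentum through an angle $\chi$:

$$
e^{i\chi}=F\equiv r_-/r_+ . \tag{3.5}
$$

We call $\chi$ the *spin turn*. It can be measured without leaving the three-dimensional region.

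For $k>q_c$, Eq. (3.3) gives the transmission probabilities $T_\pm=1-|r_\pm|^2$ and the longitudinal polarization $\eta$ acquired by an unpolarized beam:

$$
T_\pm=\frac{2p_0p_c}{W_\pm+p_0p_c},\qquad \eta\equiv\frac{T_+-T_-}{T_++T_-}=\frac{\Delta}{W_++W_-+2p_0p_c},\qquad \Delta=W_--W_+ . \tag{3.6}
$$

Conjugation by $\Sigma_2$ shows that $\mathcal P_2\to-\mathcal P_2$ interchanges $W_+$ and $W_-$. Thus $\eta$ is odd in each $\mathcal P_i$, as parity requires.

Each helicity has one channel at each end, so unitarity makes $T_\pm$ the same for both directions of incidence. Moreover, $T_\pm=1$ only at isolated energies, because $W$ is entire and $p_0p_c$ is not. The unimpeded escape from the compactified region found in Ref. [4] is thus a property of the classical limit.

The polarization can be large. Take $k=1$, $0<v<1$, $p=\sqrt{1-v^2}$ and $L=\pi/(4p)$. Let $\mathbf q_0=0$, $\mathbf q=v\,\mathbf e_2$ for $0<x<L$, and $\mathbf q_c=v(p\,\mathbf e_1+\mathbf e_2)$. Then

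$$
M=\frac1{\sqrt2\,p}\begin{pmatrix}p+v&-\kappa\\ \kappa&p-v\end{pmatrix},\qquad W_\pm=1\pm v^2,\qquad p_0p_c=1-v^2 . \tag{3.7}
$$

Hence $T_-=1$ and $T_+=1-v^2$, which is a perfect helicity filter as $v\to1$. Since $M$ depends continuously on $Q$ in the $L^1$ norm, smooth junctions with nonincreasing radii come arbitrarily close to these values. The steep steps in this example use the freedom in the choice of $\rho_3$. A related polarization of fermions created in time-dependent anisotropic metrics is discussed in Ref. [10].

## IV. SPIN EVOLUTION WITH TWO VARIABLE RADII

**Classical limit.** The classical angular velocity of the spin is $\boldsymbol\Omega=\mathbf e_3\times\mathbf q'/E$ [4], and $dx/dt=p/E$. The momentum obeys the same precession equation, $d\mathbf k/dt=\boldsymbol\Omega\times\mathbf k$, so only the azimuth of the spin about $\mathbf k$ has to be found.

Let $v>0$. With $\mathbf e_1$ as the polar axis, $\mathbf k$ has the polar angle $\arccos(u/k)$ and the azimuth $\varphi=\arg(v+ip)$. We have

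$$
\boldsymbol\Omega\cdot\mathbf k\,dt=\frac{v\,du-u\,dv}{p},\qquad d\varphi=-\frac{dv}{p}-\frac{uv\,du}{p(k^2-u^2)} .
$$

The spherical basis attached to $\mathbf k$ turns about $\mathbf k$ through $(u/k)\,d\varphi$. Relative to this basis, the spin turns through

$$
\frac{\boldsymbol\Omega\cdot\mathbf k\,dt-u\,d\varphi}{k}=\frac{kv\,du}{p(k^2-u^2)}=-\frac{k\,d\theta}{p}-d\arctan\frac{pu}{kv}. \tag{4.1}
$$

This solves the classical problem for arbitrary radii. The exterior derivative of the form (4.1) is $-k\,du\wedge dv/p^3$, which is the area element of the Klein model of the hyperbolic plane, up to sign. The role of this geometry in one-dimensional scattering is reviewed in Ref. [11].

For a particle reflected at the turning point $x_f$, the classical value of $\chi$ is

$$
\chi_0(k)=2\arctan\frac{p_0u_0}{kv_0}-2k\int_0^{x_f}\frac{\theta'\,dx}{p}. \tag{4.2}
$$

It depends only on the curve traced by $\mathbf q(x)$. The classical spin cannot detect any stretching of the space along $x$.

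**The case without quantum corrections.** We call a junction *affine* if

$$
\frac{\alpha_1}{\rho_1(x)}+\frac{\alpha_2}{\rho_2(x)}=\alpha_0 \tag{4.3}
$$

with constants $\alpha_i$ that are not all zero. In each mode, $\mathbf q(x)$ then stays on a straight line. Let $\mathbf n$ be the normal to this line in the $\mathbf e_1\mathbf e_2$ plane. By Eq. (2.3), $\boldsymbol\Sigma\cdot\mathbf n$ commutes with $D^2$.

Let $\mathsf S$ be the $2\times2$ matrix that maps the incident spinor to the reflected one, or to the transmitted one. Since both $\boldsymbol\Sigma\cdot\mathbf n$ and $D$ map scattering solutions to scattering solutions,

$$
[\mathsf S,\boldsymbol\Sigma\cdot\mathbf n]=0,\qquad \mathsf S\,(\boldsymbol\Sigma\cdot\mathbf k_{in})=(\boldsymbol\Sigma\cdot\mathbf k_{out})\,\mathsf S . \tag{4.4}
$$

As $\mathbf n\cdot\mathbf k_{in}=\mathbf n\cdot\mathbf k_{out}$, some rotation about $\mathbf n$ takes $\mathbf k_{in}$ to $\mathbf k_{out}$. Let $\mathsf V$ be its spinor matrix. Then $\mathsf V^{-1}\mathsf S$ commutes with the spin projections on the nonparallel vectors $\mathbf n$ and $\mathbf k_{in}$, and is therefore a number. The classical precession also fixes $\mathbf n$ and takes $\mathbf k_{in}$ to $\mathbf k_{out}$, so it is the same rotation.

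Thus, *in an affine junction the classical spin rotation is exact, $\eta=0$, and $\chi$ is the same for all profiles with given ends.* The argument covers $\rho_2=\mathrm{const}$. It also covers the modes with $\mathcal P_1=0$ in any junction. The two solutions of Ref. [4], continued to the asymptotic regions, have no quantum corrections.

**Quantum correction.** We next allow the complete reduction, $\rho_1\to0$ as $x\to\infty$, keeping the radii constant for $x\le0$. Fix a mode with $\mathcal P_1,\mathcal P_2>0$ and suppose that

$$
R'>0\ \text{ for }x>0,\qquad \theta\ \text{is a smooth function of }R\ge R_0,\qquad |\theta'|\le\mathrm{const}\cdot q . \tag{4.5}
$$

The last condition is automatic for the metrics of Ref. [2], where $|\rho_{1,2}'|<1$.

Consider the modes $j\mathcal P$ with odd $j\to\infty$ at the momenta $jk$, where $k>q_0$ is fixed. Equation (2.4) becomes $\epsilon Jy'=(\kappa-Q)y$, and $\epsilon=1/j$ plays the role of $\hbar$. For $x<x_f$ put

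$$
y=\xi_1\binom{1}{\omega}+\xi_2\binom{1}{\bar\omega},\qquad \omega=\frac{v+ip}{\kappa+u},\qquad \mu=\frac{\omega'}{\omega-\bar\omega},\qquad f=\frac{\xi_2}{\xi_1}.
$$

Then

$$
\frac{\xi_1'}{\xi_1}=\frac{ip}{\epsilon}-\mu+\bar\mu f,\qquad f'=\mu+\Big(\mu-\bar\mu-\frac{2ip}{\epsilon}\Big)f-\bar\mu f^2 . \tag{4.6}
$$

For the incident wave, $f=\epsilon f_1+\epsilon^2f_2+\dots$, where $2ipf_1=\mu$ and $2ipf_2=(\mu-\bar\mu)f_1-f_1'$. All the $f_n$ vanish for $x\le0$. The phase $S=\arg\xi_1$ obeys

$$
S'=\frac p\epsilon-\operatorname{Im}\mu-\frac{\epsilon|\mu|^2}{2p}+\frac{\epsilon^2}{4p^2}\left[\operatorname{Im}(\bar\mu\mu')-2|\mu|^2\operatorname{Im}\mu\right]+O(\epsilon^3). \tag{4.7}
$$

The coefficients are

$$
-\operatorname{Im}\mu=\frac1{2p}\Big(v'-\frac{vu'}{\kappa+u}\Big),\qquad 4|\mu|^2=\frac{|\mathbf q'|^2}{p^2}+\frac{(\mathbf q\cdot\mathbf q')^2}{p^4},
$$

$$
4\left[\operatorname{Im}(\bar\mu\mu')-2|\mu|^2\operatorname{Im}\mu\right]=\frac{\kappa\,(u'v''-v'u'')}{p^3}. \tag{4.8}
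$$

The last two identities follow because $\mathbf q/\kappa\mapsto\omega$ is the standard isometry of the Klein disk onto a Poincaré half-plane. They express, in the two models, the squared speed of the curve and its geodesic curvature multiplied by the cubed speed.

To fix the constant in $S$, note that $\psi=|\kappa+u|^{-1/2}y_1$ satisfies

$$
\epsilon^2\psi''+(k^2-u^2-V^2+\epsilon V')\psi=0,\qquad V=v+\frac{\epsilon u'}{2(\kappa+u)} . \tag{4.9}
$$

Since $v>0$, the coefficients are smooth on an interval $[0,x_1]$ with $x_1>x_f$. The leading coefficient $p^2$ has one simple zero there. By Langer's theorem [12], such an equation has a solution with the uniform, differentiable expansion

$$
\psi\sim a\,\mathrm{Ai}(\epsilon^{-2/3}\zeta)+\epsilon^{1/3}b\,\mathrm{Ai}'(\epsilon^{-2/3}\zeta), \tag{4.10}
$$

and a second solution with $\mathrm{Bi}$ in place of $\mathrm{Ai}$. Here $\zeta$ is smooth and increasing, with a simple zero at $x_f$. The factors $a,b$ are power series in $\epsilon$ with real smooth coefficients, and the leading term of $a$ is nonzero at $x_f$.

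The physical solution is (4.10). Indeed, $Y=e^{-\theta J/2}y$ obeys

$$
\epsilon(Y_1Y_2)'=(q-\kappa_\epsilon)Y_1^2+(q+\kappa_\epsilon)Y_2^2,\qquad \kappa_\epsilon=\kappa+\epsilon\theta'/2 .
$$

For small $\epsilon$, the right side is positive at all $x\ge x_1$. A real decaying solution therefore has $Y_2/Y_1<0$ at $x_1$. For the $\mathrm{Bi}$ solution, this ratio tends to $+\sqrt{(q-\kappa)/(q+\kappa)}$. The $\mathrm{Bi}$ component thus cannot dominate at $x_1$, and its coefficient is exponentially small.

Now insert the oscillatory expansions of the Airy functions into Eq. (4.10). Apart from the factor $e^{i\pi/4}$, the imaginary unit enters the incident wave only through $i|\zeta|^{1/2}$. It enters $f$ only through $ip$. Hence every coefficient of $S-\pi/4$ is a smooth function multiplied by an odd power of $(x_f-x)^{1/2}$. This identifies the primitive of Eq. (4.7) as the Hadamard finite part:

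$$
S(0)=\frac\pi4-\mathrm{f.p.}\!\int_0^{x_f}S'\,dx \pmod\pi,\qquad r=e^{-2iS(0)} .
$$

The terms even in $\kappa$ cancel in $r_-/r_+$, and the terms of order $\epsilon^0$ reproduce Eq. (4.1). We obtain, modulo $2\pi$,

$$
\chi=\chi_0+\epsilon^2\chi_2+O(\epsilon^3),\qquad \chi_2=-\frac k4\,\mathrm{f.p.}\!\int_0^{x_f}\frac{u'v''-v'u''}{p^5}\,dx . \tag{4.11}
$$

**Reconstruction.** The correction $\chi_2$ supplies the length scale that is missing from $\chi_0$. Terms of order $\hbar^2$ are used in a similar way in the semiclassical inverse spectral problem [13].

Both coefficients are determined by the measured values of $\chi$. The branch of $\chi_0$ is fixed by continuity and by $\chi_0\to0$ as $k\to q_0$. Denoting derivatives with respect to $R$ by subscripts, we have

$$
\chi_2=-\frac k3\,\frac{d^2}{d(k^2)^2}\int_{R_0}^{k^2}\frac{\sigma(R)\,dR}{\sqrt{k^2-R}},\qquad \sigma=R'^2\,(u_Rv_{RR}-v_Ru_{RR}).
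$$

The function $\sigma$ vanishes at $R_0$ and is continuously differentiable up to that point, because $(R'^2)_R=2R''$. The first derivative of the last integral is therefore $\int\sigma_R\,dR/\sqrt{k^2-R}$, which vanishes at $k=q_0$. Abel inversion of this expression and of Eq. (4.2) gives

$$
\theta(R)=\theta_0+\frac1\pi\int_{q_0}^{\sqrt R}\frac{2\arctan[p_0u_0/(kv_0)]-\chi_0(k)}{\sqrt{R-k^2}}\,dk, \tag{4.12}
$$

$$
R'^2\,(u_Rv_{RR}-v_Ru_{RR})=-\frac{12}\pi\int_{q_0}^{\sqrt R}\chi_2(k)\sqrt{R-k^2}\,dk . \tag{4.13}
$$

The last integral is understood as an improper one at $q_0$.

Equation (4.12) gives the curve $u+iv=\sqrt R\,e^{i\theta(R)}$. If this curve contains no straight segment, Eq. (4.13) gives $R'$ on a dense set, and hence everywhere. Then $x=\int dR/R'$, $\rho_1=\mathcal P_1/u$ and $\rho_2=\mathcal P_2/v$. *Under conditions (4.5), and in the absence of straight segments, the spin turn yields the metric by quadratures.*

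## V. EXACT DETERMINATION OF THE METRIC BY THE SPIN

For junctions, neither monotonicity nor the absence of straight segments is needed. Let us call a set $\Lambda$ of modes with $\mathcal P_1,\mathcal P_2>0$ *sufficient* if there is a set of values of $\mathcal P_2$ with $\sum1/\mathcal P_2=\infty$, for each of which the modes of $\Lambda$ satisfy $\sum1/\mathcal P_1=\infty$. The set of all positive modes is an example. We prove the following statement.

*Let a junction be nonaffine, and let $\Lambda$ be sufficient.*

*(a) The set $\Lambda$ contains modes in which $\eta$ vanishes only at isolated energies.*

*(b) Let a second junction have the same $\rho_{10},\rho_{20}$. Suppose that, in each mode of $\Lambda$, the two junctions have the same spin turn $\chi$ on some energy interval. Then their radii coincide up to a translation of $x$.*

*(c) The same conclusion holds with the polarization $\eta$ in place of $\chi$.*

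The intervals may be arbitrarily short and may depend on the mode. The radii of the compactified end are not assumed known. We mark the second junction by a tilde and choose a common $L$.

**Continuation in the mode.** For real $\kappa$ and complex $\mathcal P$, Eq. (2.4) gives $(y^\dagger y)'=2y^\dagger J(\operatorname{Re}Q)y$. Therefore

$$
\|M\|\le\exp\left[\mathrm{const}\,(|\operatorname{Re}\mathcal P_1|+|\operatorname{Re}\mathcal P_2|)\right]. \tag{5.1}
$$

Let $Z$ be a polynomial in $k$, $\mathcal P_1$, $\mathcal P_2$ and the entries of $M_\pm,\tilde M_\pm$. Then

$$
Z=0\ \text{ for all }k\text{ and all }\mathcal P\in\Lambda\quad\Longrightarrow\quad Z\equiv0 . \tag{5.2}
$$

To see this, fix a real $k$ and one of the selected values of $\mathcal P_2$. For large $n$, the function $Ze^{-n\mathcal P_1}(1+\mathcal P_1)^{-n}$ is bounded and analytic for $\operatorname{Re}\mathcal P_1>0$. Its zeros violate the Blaschke condition, so it vanishes identically. Repeating the argument in $\mathcal P_2$ proves (5.2).

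Removing finitely many values of $\mathcal P_1$ for each $\mathcal P_2$ leaves $\Lambda$ sufficient. We may thus assume that $q_0<q_c$ and $q_0<\tilde q_c$ on $\Lambda$.

**The threshold system.** Choose real $\nu_1,\nu_2>0$ such that $R_c=1$ for $\mathcal P=\nu$. By Eq. (3.1), if $\nu_2/\nu_1$ is small enough, then $R(x)\le1$ everywhere and $R_0<1$. The matrix $H(x)=1-Q(x)|_{\mathcal P=\nu}$ then satisfies

$$
H\ge0,\qquad \operatorname{tr}H=2,\qquad H_0>0,\qquad \operatorname{rank}H_c=1 . \tag{5.3}
$$

Let $y_c$ be a real unit null vector of $H_c$, and define

$$
Jy'=\lambda Hy,\qquad y(L,\lambda)=y_c,\qquad U(\lambda)=y(0,\lambda)^TH_0\,y(0,\lambda). \tag{5.4}
$$

This is Eq. (2.4) at the threshold, where $\kappa=k=\lambda$, $\mathcal P=\lambda\nu$ and $p_c=0$. The solution of opposite helicity is $Jy(x,-\lambda)$. Since $2-H_c=2y_cy_c^T$ and $W$ is even in $\mathcal P$, Eq. (3.4) gives

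$$
W_\pm=\lambda^2U(\pm\lambda)\qquad\text{at the threshold.} \tag{5.5}
$$

Put $d_0=\sqrt{\det H_0}$, $G_0=(H_0/d_0)^{-1/2}$ and $Y=G_0^{-1}y$. Then $JY'=\lambda KY$, where $K=G_0^THG_0$ equals $d_0$ times the unit matrix for $x\le0$. In that region,

$$
Y=\frac{B(\lambda)}2\,e^{i\lambda d_0x}\binom1i+\frac{B^*(\lambda)}2\,e^{-i\lambda d_0x}\binom1{-i},\qquad U=d_0BB^*, \tag{5.6}
$$

where $B=Y_1(0)-iY_2(0)$ and $B^*(\lambda)=\overline{B(\bar\lambda)}$. The function $B$ is entire and of exponential type. Integration of $(Y^\dagger JY)'$ gives

$$
|B|^2=|Y(0)|^2+2\operatorname{Im}\lambda\int_0^LY^\dagger KY\,dx . \tag{5.7}
$$

Hence $B$ has no zeros for $\operatorname{Im}\lambda\ge0$. Its zeros are exactly those of $U$ in the lower half-plane.

We shall use the following theorem of de Branges [9]. Consider $J\,dY/dt=\lambda KY$ on $t\ge0$, with a real symmetric $K\ge0$ of unit trace. For $\operatorname{Im}\lambda>0$, the solution with $\int Y^\dagger KY\,dt<\infty$ is unique up to a factor. The ratio $Y_2(0)/Y_1(0)$ for this solution, as a function of $\lambda$, determines $K$ almost everywhere.

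Suppose now that two systems with the properties (5.3) have $U=\tilde U$. Then $B$ and $\tilde B$ have the same zeros. Hadamard's factorization gives $\tilde B=\mathrm{const}\cdot e^{s\lambda}B$, and $s$ is imaginary because $|\tilde B/B|$ is constant on the real axis.

By Eq. (5.6), the exponential is removed by moving the initial point of one of the systems to the left. The constant is made real by multiplying $G_0$ on the right by a rotation. The ratios $Y_2/Y_1$ at the two initial points then coincide. Our solutions satisfy the integrability condition, since $KY=0$ for $x\ge L$.

The theorem now shows that $K/\operatorname{tr}K$ is the same function of $t=\int\operatorname{tr}K\,dx$ for both systems. To the left of the initial points this is trivially true as well. Consequently,

$$
U=\tilde U\quad\Longrightarrow\quad \tilde H(\tau(x))\,\tau'(x)=G^TH(x)G \tag{5.8}
$$

for an increasing diffeomorphism $\tau$ of the line and a constant real matrix $G$ with $\det G=1$.

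**Polarization in a nonaffine junction.** The matrix $\Sigma_1H\Sigma_1$ also satisfies (5.3), and its function (5.4) is $U(-\lambda)$. If $U$ is even, Eq. (5.8) gives

$$
H(\tau(x))\,\tau'(x)=\Gamma^TH(x)\Gamma,\qquad \det\Gamma=-1 . \tag{5.9}
$$

Taking $x\to-\infty$, we see that $\Gamma$ preserves the positive form $H_0$. It is thus conjugate to a reflection, and $\Gamma^2=1$.

Applying Eq. (5.9) twice and taking the trace, we find that $\tau\circ\tau$ is a translation preserving $H$. Since $H$ is not periodic, $\tau\circ\tau$ is the identity. An increasing involution is itself the identity, so $H(x)=\Gamma^TH(x)\Gamma$ for all $x$.

The symmetric matrices invariant under a reflection form a two-dimensional space. The entries of $H$ therefore obey a fixed linear relation, which is Eq. (4.3). Thus $U$ is not even for a nonaffine junction. By Eq. (5.5), $\Delta\not\equiv0$, and statement (a) follows from Eqs. (3.6) and (5.2).

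**The radii of the compactified end.** Fix a mode of $\Lambda$ and continue the assumed equality analytically in $k$. No denominator vanishes identically, by Eq. (3.3) and because $p_0p_c$ is not entire. If $\tilde q_c\ne q_c$, a loop around $k=q_c$ reverses $p_c$ and leaves $p_0$ and $\tilde p_c$ unchanged. The observable $\eta$ or $F$ must then be invariant under $p_c\to-p_c$.

For $\eta$, this requires $\Delta=0$ by Eq. (3.6). For $F$, the same conclusion follows from the identity

$$
\frac{F(p_c)}{F(-p_c)}=\frac{X+p_0p_c\Delta}{X-p_0p_c\Delta},\qquad X=W_+W_--p_0^2p_c^2, \tag{5.10}
$$

which is a consequence of Eqs. (3.2) and (3.3).

In both cases $(R_c-\tilde R_c)\Delta=0$ on $\Lambda$, and by (5.2) this holds identically. Since $\Delta\not\equiv0$, we get $\tilde\delta=\delta$ and $\tilde\rho_{2c}=\rho_{2c}$. We can now use the same $\nu$, $y_c$ and $G_0$ for both junctions. We next show that $U=\tilde U$.

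**Equal polarizations.** The equality $\eta=\tilde\eta$ holds for both signs of $p_c$. Equation (3.6) then gives

$$
\Delta=\tilde\Delta,\qquad \Delta\,(W_++W_--\tilde W_+-\tilde W_-)=0
$$

on $\Lambda$, and hence identically. Therefore $W_\pm=\tilde W_\pm$ and $U=\tilde U$.

**Equal spin turns.** After clearing denominators, $F=\tilde F$ takes the form

$$
Z_0+Z_1p_0+Z_2p_c+Z_3p_0p_c=0,
$$

with each $Z_n$ of the type appearing in (5.2). The two roots can be reversed independently, so each $Z_n$ vanishes on $\Lambda$, and hence identically. Likewise, Eq. (5.10) gives $\Delta\tilde X\equiv\tilde\Delta X$. Both relations may thus be used at the threshold. The second one reads

$$
\frac1{U(\lambda)}-\frac1{U(-\lambda)}=\frac1{\tilde U(\lambda)}-\frac1{\tilde U(-\lambda)} . \tag{5.11}
$$

For $\lambda>0$, Eq. (5.6) gives $r_+\propto B^*(\lambda)/B(\lambda)$ and $r_-\propto B(-\lambda)/B^*(-\lambda)$, with factors that depend only on the region $x\le0$. The equality $F=\tilde F$ therefore means that

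$$
g=g^*,\qquad g(\lambda)=\frac{B(\lambda)\,\tilde B^*(-\lambda)}{\tilde B(\lambda)\,B^*(-\lambda)} . \tag{5.12}
$$

By Eq. (5.7), $g$ has no zeros or poles in the closed upper half-plane. By Eq. (5.12), it has none at all. Since $g(0)=1$, Hadamard's factorization gives $g=e^{s\lambda}$ with real $s$.

To see that $s=0$, take real $\lambda$ and $\gamma>0$, and put $I=y^T(H+\gamma)y$. From $I'=y^TH'y-2\gamma\lambda\,y^TJHy$ and $|Hy|^2\le2y^THy$ we obtain

$$
|I'|\le\left(\|H'\|/\gamma+\sqrt{2\gamma}\,|\lambda|\right)I . \tag{5.13}
$$

Here $I(L)=\gamma$, and $I(0)$ is comparable to $U(\lambda)$. As $\gamma$ is arbitrary, $\ln U(\lambda)=o(|\lambda|)$ on the real axis. The same is true of $\tilde U$, and therefore of $|g|$. Thus $g=1$, and taking its modulus gives

$$
\frac{U(\lambda)}{U(-\lambda)}=\frac{\tilde U(\lambda)}{\tilde U(-\lambda)} . \tag{5.14}
$$

Equations (5.11) and (5.14) imply

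$$
\left[1-\frac{U(\lambda)}{U(-\lambda)}\right]\left[\frac1{U(\lambda)}-\frac1{\tilde U(\lambda)}\right]=0 .
$$

Since $U$ is not even, we again obtain $U=\tilde U$.

**The metric.** In both cases Eq. (5.8) applies, with $\tilde H_0=H_0$ and $\tilde H_c=H_c$. At $x\to-\infty$ it shows that $G$ preserves $H_0$, so $G$ is conjugate to a rotation. At $x\to+\infty$ it shows that $y_c$ is a real eigenvector of $G$. Hence $G=\pm1$.

The trace of Eq. (5.8) now gives $\tau'=1$, so $\tilde H$ is a translate of $H$. Because $\nu_1\nu_2\ne0$, the same holds for both radii. This proves statements (b) and (c).

## VI. CONCLUSIONS AND OUTLOOK

The junctions between three and effectively two dimensions fall into two classes. In the affine class (4.3), which contains the constant-radius case of Ref. [4], the classical spin rotation is exact and the profile is invisible to the spin. All other junctions have three properties that are absent in the classical limit:

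*i)* they polarize unpolarized beams;

*ii)* this polarization determines the metric;

*iii)* the spin turn of totally reflected particles also determines the metric.

In the last case, the particles never propagate in the compactified region. For a complete reduction, Eqs. (4.11)–(4.13) give the quantum correction to the spin turn and the reconstruction in closed form.

The uniqueness results use exact data in infinitely many modes, and we have not estimated their stability. It also remains open whether condition (3.1) can be dropped, and whether uniqueness persists for $\rho_1\to0$ when the curve $\mathbf q(x)$ is partly straight.
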